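\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{unthm}{Theorem}

\newcommand{\symgp}{\mathfrak{S}}
\newcommand{\hecke}{\mathscr{H}}
\newcommand{\reps}{\mathscr{R}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\title[Vertices of blocks from Schur elements]{Vertices of blocks of Iwahori--Hecke algebras from Schur elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a block of the Iwahori--Hecke algebra of a symmetric group. We give a short proof, valid in every characteristic, of Whitley's description of the vertex of $B$ as a bimodule. Both the upper and the lower bound come from the action of one idempotent on one Specht module, and no Green or Brauer correspondence is needed. The Dipper--Du conjecture follows.
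\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ of characteristic $p\geq 0$ and an element $q\in F^\times$. The Iwahori--Hecke algebra $\hecke_n$ of the symmetric group $\symgp_n$ is the $F$-algebra with basis $\{T_w : w\in\symgp_n\}$ in which, for each elementary transposition $s$,
\[
T_wT_s=\begin{cases} T_{ws} & \text{if } \ell(ws)>\ell(w),\\ (q-1)T_w+qT_{ws} & \text{if } \ell(ws)<\ell(w).\end{cases}
\]
We assume that $1+q+\dots+q^{e-1}=0$ for some $e\geq 2$, and call the least such $e$ the \emph{quantum characteristic}. Thus $q$ has multiplicative order $e$, unless $q=1$, in which case $e=p$.

Jones~\cite{jones} carried the theory of vertices over from finite groups to Hecke algebras, with the parabolic subgroups $\symgp_\mu$ playing the part of arbitrary subgroups. We call $\symgp_\mu$ \emph{$e$-$p$-parabolic} if each part of the composition $\mu$ is $1$ or $ep^r$ for some $r\geq0$; when $p=0$ this means that each part is $1$ or $e$. Dipper and Du~\cite{dipperdu} conjectured that every indecomposable $\hecke_n$-module has an $e$-$p$-parabolic vertex. The case $p=0$ is due to Du~\cite{du}. Whitley~\cite{whitley} settled the general case by finding the vertices of the blocks of $\hecke_n$.

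To state his result, write an integer $d\geq0$ as $d=d_1+\dots+d_k$ with $d_1\leq\dots\leq d_k$, in the following way. If $p=0$, every $d_i$ is $1$. If $p>0$, the $d_i$ are powers of $p$, each power occurring at most $p-1$ times. Then $(ed_1,\dots,ed_k)$ is the composition given by the \emph{$e$-$p$-adic expansion} of $de$.

\begin{unthm}[Classification of vertices of blocks, Whitley]
Let $B$ be the block of $\hecke_n$ with $e$-core $\rho$ and $e$-weight $d$, and put
\[\lambda=(1^{|\rho|},ed_1,\dots,ed_k).\]
Then $(\symgp_\lambda,\symgp_\lambda)$ is a vertex of the $(\hecke_n,\hecke_n)$-bimodule $B$. In particular, this bimodule is projective when $d=0$.
\end{unthm}

The proof in~\cite{whitley} first treats blocks with empty core, separately for $p=0$ and $p>0$, using theorems from~\cite{du} and~\cite{dipperdu}. It reaches the other blocks by constructing a Green correspondence for bimodules and a Brauer correspondence for blocks, and then identifying the correspondents.

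Our purpose is to give a direct proof which treats all blocks at once. Let $\pi$ be obtained by adding $de$ boxes to the first row of $\rho$, and let $f$ be a primitive idempotent of $\hecke_{|\rho|}$ belonging to $\rho$. On the Specht module $S^\pi$, the element $f$ is a projection onto a line on which $\hecke_\lambda$ acts trivially. This gives the lower bound for the vertex. It also forces the relative trace of $f$ to act on $S^\pi$ as the Schur element of $\pi$ divided by the Poincar\'e polynomial of $\symgp_\lambda$. The hook formula shows that this quotient is non-zero at $q$, which gives the upper bound. Apart from the labelling of the blocks, we quote only standard combinatorics and textbook facts about the semi-simple generic Hecke algebra.

Several of the ingredients have appeared before. Splitting a multiplication map by an invertible relative trace, and testing invertibility on one module, is Whitley's method for the empty core~\cite[\S\S6--7]{whitley}, which builds on~\cite{du}. He also cuts a Specht module by the block idempotent of the core~\cite[\S5]{whitley}. Wildon~\cite[\S6]{wildon} used the partition $\pi$ and its hook lengths to find the defect groups of symmetric groups, by way of the Brauer homomorphism and character degrees. Norton~\cite{norton} used the same partition, with a multiplicity one argument for rational Cherednik algebras, to reprove the Dipper--Du conjecture over $\mathbb{C}$. For relative traces and Schur elements of general symmetric algebras, see Brou\'e~\cite{broue}. What we add is the choice of $f$ and the evaluation of its relative trace, which take the place of both correspondences.

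Section 2 fixes notation and contains an elementary lemma on Poincar\'e polynomials, and Section 3 recalls two properties of the relative trace. The main calculation is in Section 4. We deduce the classification in Section 5 and the Dipper--Du conjecture in Section 6.

\section{Preliminaries}

Modules are finitely generated, and are right modules unless we say otherwise. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$.

\subsection{Parabolics and coset representatives}

For a composition $\mu$ of $n$, let $\symgp_\mu\cong\prod_i\symgp_{\mu_i}$ be the standard parabolic subgroup, and let $\hecke_\mu$ be the span of the $T_w$ with $w\in\symgp_\mu$. If $\symgp_\nu\subseteq\symgp_\mu$, let $\reps^\mu_\nu$ be the set of shortest representatives of the cosets $\symgp_\nu w$ in $\symgp_\mu$. We abbreviate $\reps^{(n)}_\nu$ to $\reps_\nu$. The following facts can be found in~\cite[\S2.1]{gp}.
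\begin{enumerate}
\item[(C1)] Each element of $\symgp_\mu$ is uniquely $uv$ with $u\in\symgp_\nu$ and $v\in\reps^\mu_\nu$, and $\ell(uv)=\ell(u)+\ell(v)$.
\item[(C2)] If $w\in\reps_\mu$ and $s$ is an elementary transposition, then either $ws\in\reps_\mu$, or $ws=s'w$ for an elementary transposition $s'\in\symgp_\mu$.
\item[(C3)] Let $g$ run over the shortest representatives of the double cosets $\symgp_\mu g\symgp_\lambda$ in $\symgp_n$. Each $g^{-1}\symgp_\mu g\cap\symgp_\lambda$ is a standard parabolic subgroup $\symgp_{\nu(g)}$, the set $\reps_\mu$ is the disjoint union of the sets $g\reps^\lambda_{\nu(g)}$, and $\ell(gu)=\ell(g)+\ell(u)$ for $u\in\reps^\lambda_{\nu(g)}$.
\end{enumerate}

\subsection{Poincar\'e polynomials}

Let $x$ be an indeterminate, and put
\[
[m]=1+x+\dots+x^{m-1},\qquad [m]!=[1][2]\cdots[m],\qquad \gauss{m}{j}=\frac{[m]!}{[j]!\,[m-j]!}.
\]
Note that $[m]$ vanishes at $q$ exactly when $e$ divides $m$. The Poincar\'e polynomial of $\symgp_\mu$ is $P_\mu=\sum_{u\in\symgp_\mu}x^{\ell(u)}=\prod_i[\mu_i]!$. For $\symgp_\nu\subseteq\symgp_\mu$, (C1) gives
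\[
P^\mu_\nu:=P_\mu/P_\nu=\sum_{v\in\reps^\mu_\nu}x^{\ell(v)}\in\mathbb{Z}[x].
\]

\begin{lemma}\label{index}
\leavevmode
\begin{enumerate}[(a)]
\item If $\symgp_\lambda$ is $e$-$p$-parabolic and $\symgp_\nu\subsetneq\symgp_\lambda$, then $P^\lambda_\nu(q)=0$.
\item The polynomial $[de]!/([ed_1]!\cdots[ed_k]!)$ does not vanish at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether or not $q=1$, we have $q^e=1$ and $\prod_{i=0}^{e-1}(1-q^it)=1-t^e$ in $F[t]$. Gauss's binomial theorem therefore gives, for $c\geq1$,
\begin{equation}\label{binomial}
(1-t^e)^c=\prod_{i=0}^{ec-1}(1-q^it)=\sum_{j=0}^{ec}(-1)^jq^{j(j-1)/2}\gauss{ec}{j}_{x=q}t^j.
\end{equation}

(a) We have $\symgp_\nu\subseteq\symgp_\mu$ for some $\mu$ obtained by splitting one part $ec$ of $\lambda$ into two parts $j$ and $ec-j$, with $0<j<ec$. Then $P^\lambda_\nu=\gauss{ec}{j}P^\mu_\nu$. As $c$ is $1$ or a power of $p$, the left side of~\eqref{binomial} is $1-t^{ec}$, so $\gauss{ec}{j}$ vanishes at $q$.

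(b) The polynomial is $\prod_i\gauss{ec_i}{ed_i}$, where $c_i=d_1+\dots+d_i$. By~\eqref{binomial}, we need each $\binom{c_i}{d_i}$ to be non-zero in $F$. This is clear if $p=0$. If $p>0$ and $d_i=p^r$, then by Lucas's theorem $\binom{c_i}{d_i}$ is congruent modulo $p$ to the digit of $p^r$ in the base $p$ expansion of $c_i$. This digit counts the $j\leq i$ with $d_j=p^r$, so it lies between $1$ and $p-1$.
\end{proof}

\section{Relative projectivity and the relative trace}

An $\hecke_n$-module $M$ is \emph{$\symgp_\mu$-projective} if $M\mid U\otimes_{\hecke_\mu}\hecke_n$ for some $\hecke_\mu$-module $U$, and similarly for left modules. For indecomposable $M$, such an $\symgp_\mu$ is a \emph{vertex} if it is conjugate into every parabolic subgroup for which $M$ is projective. Likewise, a bimodule $B$ is \emph{$(\symgp_\alpha,\symgp_\beta)$-projective} if
\begin{equation}\label{relproj}
B\mid\hecke_n\otimes_{\hecke_\alpha}U\otimes_{\hecke_\beta}\hecke_n
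\end{equation}
for some $(\hecke_\alpha,\hecke_\beta)$-bimodule $U$. A pair with this property is a \emph{vertex} of $B$ if it is conjugate, componentwise, into every pair with this property.

For an element $y$ of an $(\hecke_n,\hecke_n)$-bimodule, define the \emph{relative trace}
\[
\Tr_\mu(y)=\sum_{w\in\reps_\mu}q^{-\ell(w)}T_{w^{-1}}\,y\,T_w.
\]
The ordinary trace of a matrix is written $\tr$. The next two lemmas go back to Jones~\cite[Proposition 2.13, Theorem 2.34]{jones}; the second is half of Higman's criterion. We include the standard proofs, which work over any field.

\begin{lemma}\label{central}
If $y$ commutes with $\hecke_\mu$, then $\Tr_\mu(y)$ commutes with $\hecke_n$.
\end{lemma}

\begin{proof}
Fix an elementary transposition $s$, and put $y_w=T_{w^{-1}}yT_w$ for $w\in\reps_\mu$. If $ws=s'w$ as in (C2), then $y_wT_s=T_{w^{-1}}yT_{s'}T_w=T_sy_w$. The other elements of $\reps_\mu$ form pairs $\{w,ws\}$ with $\ell(ws)>\ell(w)$. Such a pair contributes a scalar multiple of $y_w+q^{-1}T_sy_wT_s$. Multiplying this element by $T_s$ on either side gives $T_sy_w+y_wT_s+(1-q^{-1})T_sy_wT_s$.
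\end{proof}

A representation $\varphi:\hecke_n\to\Mat_N(F)$ makes the row vectors into a right module $M$, the column vectors into a left module $M^*$, and $\Mat_N(F)$ into a bimodule.

\begin{lemma}\label{higman}
If $M$ or $M^*$ is $\symgp_\mu$-projective, then the identity matrix $I$ equals $\Tr_\mu(\Theta)$ for some $\Theta\in\Mat_N(F)$.
\end{lemma}

\begin{proof}
We write maps on the right. Let $W=U\otimes_{\hecke_\mu}\hecke_n$, and let $\iota:M\to W$ and $\kappa:W\to M$ be homomorphisms with $\iota\kappa=I$. The $T_w$ with $w\notin\symgp_\mu$ span an $(\hecke_\mu,\hecke_\mu)$-bimodule complement to $\hecke_\mu$ in $\hecke_n$. Let $\theta\in\End_{\hecke_\mu}(W)$ be the resulting projection onto $U\otimes1$. By Lemma~\ref{central}, applied to $\End_F(W)$, the map $\Tr_\mu(\theta)$ is $\hecke_n$-linear. It fixes $U\otimes1$ pointwise, since only the term $w=1$ is non-zero there. Hence it is the identity of $W$, and $\Tr_\mu(\iota\theta\kappa)=I$.

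For $M^*$, the anti-automorphism $T_w\mapsto T_{w^{-1}}$ preserves $\hecke_\mu$, so we may apply the first case to the representation $T_w\mapsto\varphi(T_{w^{-1}})^{\mathsf T}$ and transpose the result.
\end{proof}

\section{Specht modules}

In this section we construct $f$ and compute how its relative trace acts. We do so in the generic Hecke algebra, and then specialise.

\subsection{The generic Hecke algebra}

Let $K=\mathbb{Q}(x)$, and let
\[
\mathcal{O}=\{g/h : g,h\in\mathbb{Z}[x],\ h(q)\neq0\text{ in }F\}\subseteq K.
\]
Evaluation at $q$ is a ring homomorphism $\mathcal{O}\to F$, and the units of $\mathcal{O}$ are the elements with non-zero image. Write $\hecke_n(\mathcal{O})\subseteq\hecke_n(K)$ for the Hecke algebras with parameter $x$; relative traces for these are defined with $x$ in place of $q$.

Each partition $\pi$ of $n$ has a Specht module which is free over $\mathcal{O}$~\cite[\S3]{mathas}. On choosing a basis we get a matrix representation $\varphi_\pi$ of $\hecke_n(\mathcal{O})$, which affords $S^\pi_K$ over $K$ and specialises to the $\hecke_n$-module $S^\pi$. Our labelling is such that $T_w$ acts on $S^{(n)}_K$ as $x^{\ell(w)}$. The block of $\hecke_n$ with $e$-core $\rho$ and $e$-weight $d$ is the one containing the $S^\pi$ for which $\pi$ has this core and weight~\cite[Corollary 5.38]{mathas}.

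The algebra $\hecke_n(K)$ is split semi-simple, and the $S^\pi_K$ are its simple modules. We need two classical facts about them.
\begin{enumerate}
\item[(S1)] \emph{The Schur relations}~\cite[\S7.2]{gp}. For partitions $\pi$ and $\sigma$ of $n$,
\[
\sum_{w\in\symgp_n}x^{-\ell(w)}\varphi_\pi(T_{w^{-1}})_{ij}\,\varphi_\sigma(T_w)_{j'i'}=\delta_{\pi\sigma}\delta_{ii'}\delta_{jj'}\,c_\pi.
\]
The \emph{Schur element} $c_\pi$ is given by the hook formula
\[
c_\pi=x^{-\sum_i(i-1)\pi_i}\prod_h[h],
\]
where $h$ runs over the hook lengths of the boxes of $\pi$ (see for example~\cite[Theorem 3.2]{cj} with $l=1$).
\item[(S2)] \emph{The Littlewood--Richardson rule}~\cite[13.7]{goldschmidt}. If $n=a+m$, the multiplicity of $S^\sigma_K\otimes S^\nu_K$ in the restriction of $S^\pi_K$ to $\hecke_a(K)\otimes\hecke_m(K)$ is the Littlewood--Richardson coefficient. We only use the case where the skew diagram $\pi/\sigma$ lies in one row. The multiplicity is then $1$ for $\nu=(m)$, and $0$ for all other $\nu$.
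\end{enumerate}

\subsection{An idempotent of rank one}

Until the end of Section 5, we take $B$, $\rho$, $d$ and $\lambda$ as in the classification theorem, and set
\[
a=|\rho|,\qquad \pi=(\rho_1+de,\rho_2,\rho_3,\dots).
\]
We allow $a=0$ and $d=0$, reading $\hecke_0$ as the ground ring. Removing $d$ hooks of length $e$ from the first row of $\pi$ leaves $\rho$, so $S^\pi$ lies in $B$. Let $\varphi$ be the specialisation of $\varphi_\pi$ to $F$.

\begin{proposition}\label{key}
There is an element $f\in\hecke_n$ commuting with $\hecke_\lambda$ such that:
\begin{enumerate}[(a)]
\item $\tr\varphi(f)=1$, and $\varphi(T_uf)=\varphi(fT_u)=q^{\ell(u)}\varphi(f)$ for all $u\in\symgp_\lambda$;
\item $\Tr_\lambda(f)$ acts on $S^\pi$ as a non-zero scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
An $e$-core has no hook length divisible by $e$~\cite[\S2.7]{jameskerber}. Hence $c_\rho$ is a unit of $\mathcal{O}$, and we can define
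\[
\hat f=c_\rho^{-1}\sum_{w\in\symgp_a}x^{-\ell(w)}\varphi_\rho(T_{w^{-1}})_{11}\,T_w\ \in\ \hecke_a(\mathcal{O})\subseteq\hecke_n(\mathcal{O}).
\]
Let $f$ be its specialisation. As $\symgp_\lambda$ fixes $1,\dots,a$, both $\hat f$ and $f$ commute with $T_u$ for all $u\in\symgp_\lambda$.

By (S1), $\hat f$ acts on $S^\rho_K$ as the matrix unit $E_{11}$, and on every other simple $\hecke_a(K)$-module as zero. Since $\pi/\rho$ lies in one row, (S2) shows that $\varphi_\pi(\hat f)$ is an idempotent with image
\[
S^\pi_K\hat f\cong(S^\rho_K\hat f)\otimes S^{(de)}_K.
\]
This is a line on which $T_u$ acts as $x^{\ell(u)}$ for $u\in\symgp_\lambda$. Therefore
\begin{equation}\label{rankone}
\tr\varphi_\pi(\hat f)=1,\qquad \varphi_\pi(T_u\hat f)=\varphi_\pi(\hat fT_u)=x^{\ell(u)}\varphi_\pi(\hat f)\quad(u\in\symgp_\lambda).
\end{equation}
These are identities over $\mathcal{O}$, and they specialise to (a).

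Now use (S1) and $\tr\varphi_\pi(\hat f)=1$, then factorise $w=uv$ as in (C1), and finally apply~\eqref{rankone}:
\begin{align*}
c_\pi I&=\sum_{w\in\symgp_n}x^{-\ell(w)}\varphi_\pi(T_{w^{-1}}\hat fT_w)\\
&=\sum_{v\in\reps_\lambda}\sum_{u\in\symgp_\lambda}x^{-\ell(u)-\ell(v)}\varphi_\pi(T_{v^{-1}}T_{u^{-1}}\hat fT_uT_v)\\
&=P_\lambda\,\varphi_\pi(\Tr_\lambda(\hat f)).
\end{align*}
So $\Tr_\lambda(\hat f)$ acts as $c_\pi/P_\lambda$, and (b) will follow if this is a unit of $\mathcal{O}$.

The $de$ boxes of $\pi/\rho$ have hook lengths $1,2,\dots,de$. Each remaining box has its hook length from $\rho$, increased by $de$ if it lies in the first row, so none of these lengths is divisible by $e$. Thus $c_\pi$ is a unit multiple of $[de]!$, and $[de]!/P_\lambda$ is a unit by Lemma~\ref{index}(b).
\end{proof}

\section{Computing vertices of blocks}

The two parts of Proposition~\ref{key} give the two bounds on the vertex. We start with the upper bound, which comes from part (b).

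\begin{proposition}\label{upper}
As $(\hecke_n,\hecke_n)$-bimodules, $B\mid\hecke_n\otimes_{\hecke_\lambda}\hecke_n$.
\end{proposition}

\begin{proof}
The elements $f\in\hecke_n$ and $f\otimes1\in\hecke_n\otimes_{\hecke_\lambda}\hecke_n$ commute with $\hecke_\lambda$. By Lemma~\ref{central}, $z=\Tr_\lambda(f)$ and $X=\Tr_\lambda(f\otimes1)$ commute with $\hecke_n$. Let $e_B$ be the identity element of $B$. By Proposition~\ref{key}(b), $ze_B$ is not nilpotent. The centre $Z(B)$ of a block is a finite-dimensional local algebra, so $ze_B$ has an inverse $z'$ in $Z(B)$. We now have bimodule homomorphisms
\begin{align*}
B&\to\hecke_n\otimes_{\hecke_\lambda}\hecke_n, & b&\mapsto bX,\\
\hecke_n\otimes_{\hecke_\lambda}\hecke_n&\to B, & h\otimes h'&\mapsto hh'z',
\end{align*}
whose composite sends $b$ to $bzz'=b$.
\end{proof}

For the lower bound we use part (a).

\begin{proposition}\label{lower}
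If $B$ is $(\symgp_\alpha,\symgp_\beta)$-projective, then each of $\symgp_\alpha$ and $\symgp_\beta$ contains a conjugate of $\symgp_\lambda$.
\end{proposition}

\begin{proof}
Tensoring~\eqref{relproj} with $S^\pi$ shows that $S^\pi\cong S^\pi\otimes_{\hecke_n}B$ is $\symgp_\beta$-projective. In the same way, the left module $(S^\pi)^*\cong B\otimes_{\hecke_n}(S^\pi)^*$ is $\symgp_\alpha$-projective. So if $\mu$ is either $\alpha$ or $\beta$, Lemma~\ref{higman} gives a matrix $\Theta$ with $I=\Tr_\mu(\Theta)$. Multiplying by $\varphi(f)$ and taking the ordinary trace, we find
\[
1=\sum_{w\in\reps_\mu}q^{-\ell(w)}\tr\bigl(\Theta\,\varphi(T_wfT_{w^{-1}})\bigr).
\]
Write $w=gu$ with $u\in\reps^\lambda_{\nu(g)}$, as in (C3). By Proposition~\ref{key}(a), we have $\varphi(T_wfT_{w^{-1}})=q^{2\ell(u)}\varphi(T_gfT_{g^{-1}})$. Summing over $u$ gives
\[
1=\sum_g P^\lambda_{\nu(g)}(q)\,q^{-\ell(g)}\tr\bigl(\Theta\,\varphi(T_gfT_{g^{-1}})\bigr).
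\]
Hence $P^\lambda_{\nu(g)}(q)\neq0$ for some $g$. As $\symgp_\lambda$ is $e$-$p$-parabolic, Lemma~\ref{index}(a) forces $\symgp_\lambda=\symgp_{\nu(g)}\subseteq g^{-1}\symgp_\mu g$.
\end{proof}

\begin{theorem}[Classification of vertices of blocks]\label{classification}
The block $B$ of $\hecke_n$ with $e$-core $\rho$ and $e$-weight $d$ has vertex $(\symgp_\lambda,\symgp_\lambda)$, where $\lambda=(1^{|\rho|},ed_1,\dots,ed_k)$. If $d=0$, it is projective as a bimodule.
\end{theorem}

\begin{proof}
Proposition~\ref{upper} is~\eqref{relproj} with $\alpha=\beta=\lambda$ and $U=\hecke_\lambda$, and Proposition~\ref{lower} is the required minimality. If $d=0$, then $\hecke_\lambda=F$, and $B$ is a summand of the free bimodule $\hecke_n\otimes_F\hecke_n$.
\end{proof}

\section{The Dipper--Du conjecture}

As in~\cite[\S9]{whitley}, the result for blocks implies the conjecture of~\cite{dipperdu} about modules. Only the upper bound is needed.

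\begin{corollary}
Every vertex of an indecomposable $\hecke_n$-module is $e$-$p$-parabolic.
\end{corollary}

\begin{proof}
Let $M$ be indecomposable with vertex $\symgp_\tau$, say $M\mid U\otimes_{\hecke_\tau}\hecke_n$. Apply Proposition~\ref{upper} to every block of every factor of $\hecke_\tau\cong\bigotimes_i\hecke_{\tau_i}$. Taking direct sums and tensor products, we obtain
\[
\hecke_\tau\;\Big|\;\bigoplus_j\hecke_\tau\otimes_{\hecke_{\lambda(j)}}\hecke_\tau
\]
as $(\hecke_\tau,\hecke_\tau)$-bimodules, for a finite list of $e$-$p$-parabolic subgroups $\symgp_{\lambda(j)}\subseteq\symgp_\tau$. Tensoring over $\hecke_\tau$ with $U$ on the left and $\hecke_n$ on the right gives
\[
M\;\Big|\;\bigoplus_jU\otimes_{\hecke_{\lambda(j)}}\hecke_n.
\]
By the Krull--Schmidt theorem, $M$ is $\symgp_{\lambda(j)}$-projective for some $j$. Then $\symgp_\tau$ is conjugate into its own subgroup $\symgp_{\lambda(j)}$, so $\symgp_\tau=\symgp_{\lambda(j)}$.
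\end{proof}

\begin{thebibliography}{99}

\bibitem{broue}
M. Brou\'e, `Higman's criterion revisited', {\em Michigan Math. J.} 58 (2009) 125--179.

\bibitem{cj}
M. Chlouveraki and N. Jacon, `Schur elements for the Ariki--Koike algebra and applications', {\em J. Algebraic Combin.} 35 (2012) 291--311; arXiv:1105.5910.

\bibitem{dipperdu}
R. Dipper and J. Du, `Trivial and alternating source modules of Hecke algebras of type $A$', {\em Proc. London Math. Soc.} 66 (1993) 479--506.

\bibitem{du}
J. Du, `The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$', {\em Trans. Amer. Math. Soc.} 329 (1992) 273--287.

\bibitem{gp}
M. Geck and G. Pfeiffer, {\em Characters of finite Coxeter groups and Iwahori--Hecke algebras} (London Math. Soc. Monographs Vol. 21, Oxford Univ. Press, 2000).

\bibitem{goldschmidt}
D. M. Goldschmidt, {\em Group characters, symmetric functions, and the Hecke algebra} (University Lecture Series Vol. 4, Amer. Math. Soc., 1993).

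\bibitem{jameskerber}
G. James and A. Kerber, {\em The representation theory of the symmetric group} (Encyclopedia of Mathematics and its Applications Vol. 16, Addison--Wesley, 1981).

\bibitem{jones}
L. K. Jones, `Centers of generic Hecke algebras', {\em Trans. Amer. Math. Soc.} 317 (1990) 361--392.

\bibitem{mathas}
A. Mathas, {\em Iwahori--Hecke algebras and Schur algebras of the symmetric group} (University Lecture Series Vol. 15, Amer. Math. Soc., 1999).

\bibitem{norton}
E. Norton, `The Dipper--Du conjecture revisited', {\em Represent. Theory} 25 (2021) 748--759; arXiv:1904.11926.

\bibitem{whitley}
J. R. Whitley, `Vertices for Iwahori--Hecke algebras and the Dipper--Du conjecture', {\em Proc. London Math. Soc.} 119 (2019) 379--408; arXiv:1802.01406.

\bibitem{wildon}
M. Wildon, `Vertices of Specht modules and blocks of the symmetric group', {\em J. Algebra} 323 (2010) 2243--2256; arXiv:0907.0811.

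\end{thebibliography}

\end{document}
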